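\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{SUMS OF TWO SQUARES AND A FRACTIONAL POWER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $1<c<59/47$. We prove that the number of representations of a large integer $N$ in the form $n_1^2+n_2^2+[n^c]$ is
\[
\pi N^{1/c}+O(N^{1/c-\delta})
\]
for some $\delta=\delta(c)>0$. In the same range we obtain a power saving for the sum of the Fourier coefficients of a holomorphic cusp form over the sequence $[n^c]$.
\end{abstract}
\maketitle

\section{Introduction}
Let $Q$ be a positive definite integral binary quadratic form of discriminant $d_Q$, and let $1<c<2$. We write
\[
R_{Q,c}(N)=\#\{(n_1,n_2,n)\in\mathbb Z^2\times\mathbb N:\ Q(n_1,n_2)+[n^c]=N\}.
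\]
The sequence $[n^c]$ is equidistributed to every fixed modulus, so one expects an asymptotic formula for $R_{Q,c}(N)$ with no singular series. To prove it one has to sum the coefficients of a theta series over a set of only $N^{1/c}$ integers up to $N$. Our main result is the following.

\begin{theorem}\label{t1}
For every $1<c<59/47$ there is $\delta>0$ such that
\[
R_{Q,c}(N)=\frac{2\pi}{\sqrt{|d_Q|}}\,N^{1/c}+O_{Q,c}(N^{1/c-\delta}).
\]
\end{theorem}

The proof uses only the modularity of the theta series, together with the size and the mean value of its coefficients. It therefore applies to cusp forms, whose coefficients cannot in general be opened as a convolution.

\begin{theorem}\label{t2}
Let $f=\sum_{m\geq1}\lambda(m)m^{(\kappa-1)/2}e(mz)$ be a holomorphic cusp form of integral weight $\kappa\geq1$ for $\Gamma_0(q)$, with any character. For every $1<c<59/47$ there is $\delta>0$ such that
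\[
\sum_{n\leq N}\lambda([n^c])\ll_{f,c}N^{1-\delta}.
\]
\end{theorem}

Both statements should hold for all $c<2$. We do not come close to that range.

We turn to earlier work. For the equation $[n_1^c]+[n_2^c]=N$, solubility for large $N$ was shown by Deshouillers \cite{De} when $c<4/3$ and by Konyagin \cite{Ko} when $c<3/2$. For two squares and an integral power even the Hasse principle can fail; see Dietmann--Elsholtz \cite{DE}. We know of no previous asymptotic formula for $R_{Q,c}(N)$. The divisor function has been summed over $[n^c]$ for $c<6/5$ (Wang--Zhang \cite{WZ}, see also Zhang \cite{Zh}). Baier and Zhao \cite{BZ} found cancellation among Hecke eigenvalues at the primes of the form $[n^c]$ for $c<8/7$.

Our two problems reduce to a family of exponential sums with $GL(2)$ coefficients. Applying a bound of Weyl type (Jutila \cite{J1}, Aggarwal--Holowinsky--Lin--Qi \cite{AHLQ}) to each member leads to $c<6/5$. Mean square estimates of the kind proved by Jutila \cite{J2} correspond to $c<5/4$, and we claim no essential novelty in that range. The point of the theorems above is that they pass $5/4$.

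We write the whole family as a single inner product on the upper half plane. Averaging over many elements of $\Gamma_0(q)$ reduces the diagonal term in the Cauchy--Schwarz inequality. This is a geometric form of the method of Jutila \cite{J1,J2} and Bombieri--Iwaniec \cite{BI}, and it is close to the average over prime moduli in \cite{AHLQ}. Each off-diagonal term is then a bilinear form in two copies of the parameter of the family. We find cancellation in it by one differencing step followed by Heath-Brown's derivative test \cite{HB}.

\section{The set up}
Let $f$ be either the cusp form of Theorem \ref{t2} or the theta series of $Q$. The latter is a modular form of weight $\kappa=1$ and level $q=|d_Q|$, with a character. In both cases the normalized coefficients satisfy
\begin{equation}\label{coef}
\lambda(m)\ll m^{\epsilon},\qquad \sum_{1\leq m\leq x}\lambda(m)=\mathfrak m x+O(x^{1/2+\epsilon}),
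\end{equation}
where $\mathfrak m=0$ or $2\pi/\sqrt{|d_Q|}$ respectively. For cusp forms the first bound is that of Deligne \cite{D} and Deligne--Serre \cite{DS}. The other statements are classical.

Put
\[
\theta=\frac1c,\qquad \rho=\frac{c}{c-1},\qquad H=X^{1-\theta}=X^{1/\rho},
\]
with $X$ as defined below. The condition $c<59/47$ is the same as $\rho>59/12$. The letter $r$ stands for a possible value of $[n^c]$. We treat two cases together.
\begin{itemize}
\item[(A)] For Theorem \ref{t2}: $X=N^c$, $m=r$ and $g(m)=m^\theta$.
\item[(B)] For Theorem \ref{t1}: $X=N$, $m=X-r$ and $g(m)=-(X-m)^\theta$.
\end{itemize}
In either case $|g(m)|=r^\theta$ and $g'(m)=\theta r^{\theta-1}$.

\begin{remark}[Notation]
Let $\Delta=X^\eta$, where $\eta>0$ is small and is chosen last. We write $A\lesssim A'$ for $A\ll\Delta^{O(1)}A'$, and $A\approx A'$ for $A\lesssim A'\lesssim A$. The exponent $O(1)$ may depend on $f$, on $c$ and on the order of a derivative, but never on $\eta$.
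\end{remark}

Let $1\leq L\leq H\Delta^2$. A smooth function $W(h,m)$, defined for real $h\in[L,2L]$, is called \emph{admissible} if it vanishes unless $1/\Delta\leq m/X\leq1-1/\Delta$, and if
\[
(L\partial_h)^i(X\partial_m)^jW\lesssim1\qquad(i,j\geq0).
\]
For such a function we set
\[
S_h=\sum_m\lambda(m)W(h,m)e(hg(m)),\qquad S=\sum_{L\leq h<2L}|S_h|.
\]

\begin{lemma}\label{red}
Suppose that there is $\delta_0>0$, independent of $\eta$, such that
\begin{equation}\label{goal}
S\lesssim X^{1-\delta_0}
\end{equation}
for all $L$ and $W$ as above, both for $f$ and for the form with conjugate coefficients. Then Theorems \ref{t1} and \ref{t2} hold.
\end{lemma}

\begin{proof}
Choose a smooth $0\leq w\leq1$, supported in $[1/\Delta,1-1/\Delta]$ and equal to $1$ on $[2/\Delta,1-2/\Delta]$, with $w^{(j)}\ll\Delta^j$. Inserting the factor $w([n^c]/X)$ alters $O(X^\theta\Delta^{-\theta})$ terms of the sum over $n$. By \eqref{coef} it suffices to prove that
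\begin{equation}\label{sm}
\sum_r\lambda(m)w(r/X)\sum_{n\geq1}1_{[0,1)}(n^c-r)=\mathfrak mX^\theta+O(X^{\theta+\epsilon}\Delta^{-\theta}).
\end{equation}

Take smooth functions $\omega_-\leq1_{[0,1)}\leq\omega_+$, supported in $[-1,2]$, with $\omega_\pm^{(j)}\ll\Delta^j$ and $\int\omega_\pm=1+O(1/\Delta)$. Poisson summation gives
\[
b_\pm(r):=\sum_{n\geq1}\omega_\pm(n^c-r)=\frac1H\sum_{h\in\mathbb Z}\beta_\pm(h,r)e(hr^\theta),
\]
where
\[
\beta_\pm(h,r)=H\int\omega_\pm(s)\,\theta(r+s)^{\theta-1}e\big(h(r+s)^\theta-hr^\theta\big)\,ds.
\]
Each integration by parts in $s$ gains a factor $O(\Delta H/|h|)$, so the terms with $|h|>H\Delta^2$ may be dropped. On the remaining dyadic ranges of $|h|$ the functions $w(r/X)\beta_\pm(h,r)$ are admissible.

Replacing the inner sum in \eqref{sm} by $b_-(r)$ costs at most
\[
X^\epsilon\sum_rw(r/X)\big(b_+(r)-b_-(r)\big).
\]
In this sum over $r$ the frequency $h=0$ contributes $O(X^\theta/\Delta)$. By the second derivative test, the other frequencies contribute
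\[
\lesssim\frac1H\sum_{1\leq h\leq H\Delta^2}\Big((hX^\theta)^{1/2}+X(hX^\theta)^{-1/2}\Big)\lesssim X^{1/2}.
\]

It remains to evaluate $\sum_r\lambda(m)w(r/X)b_-(r)$. By \eqref{coef} and partial summation, the frequency $h=0$ gives $\mathfrak mX^\theta+O(X^\theta\Delta^{-\theta})$. The other frequencies give $\lesssim X^{1-\delta_0}/H=X^{\theta-\delta_0}$ by \eqref{goal}, where we take complex conjugates for one sign of $h$. This proves \eqref{sm} once $\eta$ is small enough.
\end{proof}

We now fix $L$ and $W$, and put
\[
\tau=L/H,\qquad\text{so that}\quad 1/H\leq\tau\leq\Delta^2.
\]

\section{Sketch of the proof}
Consider the critical case $L=H$, and let $F=y^{\kappa/2}f$. Poisson summation turns $S$ into an inner product $\langle F,P\rangle$ over the region $x\asymp1$, $y\asymp1/X$. Here $P$ is a sum of $H$ nearly orthogonal waves $e(\Psi(h,x))$. The region has hyperbolic area $X$, so the Cauchy--Schwarz inequality gives $S^2\ll X^2H$. We have to gain slightly more than $H$.

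Cut $P$ into pieces of width $1/C$. About $C$ elements of $\Gamma_0(q)$ move a given piece to another place at a comparable height, and none of them changes the size of its inner product with $F$. After averaging over these elements, the diagonal term in Cauchy--Schwarz becomes $X^2H/C$. So $C$ must be a little larger than $H$.

An off-diagonal term is attached to a matrix with lower left entry $k\ll C$. Stationary phase evaluates it as $(X/|k|)^{1/2}$ times a sum of the shape
\[
\sum_{h\sim H}\sum_{h'\sim H}\alpha_h\beta_{h'}\,e\Big(\frac{2u(h)v(h')}{k}+\cdots\Big),\qquad u,v\asymp X^{1/2}.
\]
With the trivial bound $H^2$ for this sum, the off-diagonal contribution to $S^2$ is $X^{3/2}H^{5/2}$. That is acceptable when $X>H^5$, or $c<5/4$.

To go further we difference in $h$, with shifts up to $H^{1/12}$. When $X=H^{59/12}$, the fourth derivative in $h'$ of the new phase has size about $1/H$, and Heath-Brown's test saves $H^{1/12}$. Thus we save $H^{1/24}$ in the bilinear form, and the condition becomes $X>H^{59/12}$.

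\section{Poisson summation}
\subsection{Stationary phase}
We use the following standard estimate twice.

\begin{lemma}\label{sp}
Let $Y\geq1$ and $Z>0$. Let $U$ be smooth and supported in an interval $J$ of length $\lesssim Z$, with $U^{(j)}\lesssim Z^{-j}$. Let $\phi$ be real and smooth on an interval that extends a distance $\gtrsim Z$ beyond each end of $J$. Assume there that $|\phi''|\gtrsim Y/Z^2$ and that $\phi^{(j)}\lesssim Y/Z^j$ for $j\geq2$. Then
\[
\int U(t)e(\phi(t))\,dt-\frac{U(t_*)\,e(\phi(t_*)\pm1/8)}{|\phi''(t_*)|^{1/2}}\lesssim ZY^{-3/2}.
\]
Here $t_*$ is the zero of $\phi'$, and the sign is that of $\phi''$. The main term is omitted if $\phi'$ has no zero.
\end{lemma}

\begin{proof}
Rescale $t$ by $Z$ and apply Theorems 7.7.1 and 7.7.5 of \cite{Ho}. Their constants depend polynomially on finitely many of the bounds assumed here.
\end{proof}

\subsection{An inner product}
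Write $z=x+iy$ and $F(z)=y^{\kappa/2}f(z)$. Let $\langle\ ,\ \rangle$ be the inner product on the whole upper half plane with respect to $y^{-2}dx\,dy$. By \eqref{coef} and Parseval's identity,
\begin{equation}\label{L2}
\int_0^1|F(x+iy)|^2dx\ll y^{-\epsilon}\qquad(0<y\leq1).
\end{equation}

For $s>0$ put $M(s)=(\theta s)^\rho$ in case (A), and $M(s)=X-(\theta s)^\rho$ in case (B). For $x>0$ the solution of $hg'(m)=x$ is then $m=M(h/x)$. Define
\[
\Psi(h,x)=xM(h/x)-hg(M(h/x)),\qquad\text{so that}\quad\partial_x\Psi(h,x)=M(h/x).
\]

\begin{lemma}\label{ip}
There are numbers $\alpha_h$ of modulus one and a smooth function $A(h,x,y)$ with the following properties. We have
\[
(L\partial_h)^i(\tau\partial_x)^j(y\partial_y)^lA\lesssim1.
\]
On the support of $A$ we have
\begin{equation}\label{supp}
x\approx\tau,\qquad 1\leq Xy\leq2,\qquad 1/\Delta\leq M(h/x)/X\leq1-1/\Delta.
\end{equation}
Finally, the function
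\[
P(z)=\sum_{L\leq h<2L}\alpha_hA(h,x,y)e(\Psi(h,x))
\]
satisfies $S\lesssim\tau^{-1/2}|\langle F,P\rangle|+H^{3/2}$.
\end{lemma}

\begin{proof}
Let $1\leq Xy\leq2$. The $m$-th Fourier coefficient of $F(x+iy)$ is $\lambda(m)m^{-1/2}(my)^{\kappa/2}e^{-2\pi my}$. Put
\[
W_y(h,m)=W(h,m)(m/X)^{1/2}(my)^{-\kappa/2}e^{2\pi my}.
\]
Poisson summation in $m$ and the periodicity of $F$ give
\[
S_h=X^{1/2}\int_{\mathbb R}F(x+iy)I(x)\,dx,\qquad I(x)=\int W_y(h,m)e(hg(m)-mx)\,dm.
\]
On the support we have $|hg''(m)|\approx\tau/X$. Apply Lemma \ref{sp} with $Z=X$ and $Y=X\tau$. When $|x|$ exceeds a suitable power of $\Delta$, integrate by parts twice instead. We obtain
\[
I(x)-\frac{W_y(h,M(h/x))\,e(-\Psi(h,x)\pm1/8)}{|hg''(M(h/x))|^{1/2}}\lesssim\frac{X(X\tau)^{-3/2}}{1+x^2},
\]
with no main term for $x\leq0$. By \eqref{L2} the error contributes $\lesssim\tau^{-3/2}$ to $S_h$, and hence $\lesssim H^{3/2}$ to $S$.

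Fix a real smooth $V$ supported in $[1,2]$ with $\int V(t)t^{-2}dt=1$. Integrate the formula for $S_h$ against $X^{-1}V(Xy)y^{-2}dy$, and define $A$ by
\[
\overline{A(h,x,y)}=V(Xy)\,W_y(h,M(h/x))\,e(\pm1/8)\,\big|hg''(M(h/x))X/\tau\big|^{-1/2}.
\]
The main term of $S_h$ becomes $\tau^{-1/2}\langle F,Ae(\Psi)\rangle$. It remains to choose $\alpha_h$ so that $\overline{\alpha_h}S_h=|S_h|$.
\end{proof}

\section{Amplification and Cauchy}
\subsection{The amplification}
For $\sigma\in SL(2,\mathbb R)$ with bottom row $(k,d)$, set
\[
J(\sigma,z)=kz+d,\qquad (P|\sigma)(z)=\Big(\frac{J(\sigma,z)}{|J(\sigma,z)|}\Big)^{-\kappa}P(\sigma z).
\]
This is a right action which preserves $\langle\ ,\ \rangle$. For $\sigma\in\Gamma_0(q)$ the function $F|\sigma$ is $F$ times a constant of modulus one.

Let $C$ be a parameter with
\[
H\leq C\leq X^{1/3}.
\]
Fix a real smooth $\psi$ supported in $[-1,1]$ with $\sum_j\psi(x-j)=1$. Put $\psi_j(x)=\psi(Cx-j)$ and $P_j=\psi_jP$. We consider only those $j$ for which $P_j\neq0$. Since $C\tau\geq1$, they satisfy $|j|\lesssim C\tau$.

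For each such $j$ and each prime $p\in[C,2C]$, choose
\begin{equation}\label{sigma}
\sigma_{j,p}=\begin{pmatrix}a&b\\qp&d\end{pmatrix}\in\Gamma_0(q),\qquad 0\leq a<qp,\qquad 3q\leq\frac{qpj}{C}+d\leq5q.
\end{equation}
This is possible because the range for $d$ contains two consecutive members of the class $1\bmod q$, and one of them is prime to $p$. On the support of $P_j$ we have $q\leq qpx+d\leq7q$. It follows that $P_j|\sigma_{j,p}^{-1}$ is supported in the region
\begin{equation}\label{image}
\Big|x-\frac a{qp}\Big|\leq\frac1C,\qquad y\asymp\frac1X.
\end{equation}
Moreover $|\langle F,P_j\rangle|=|\langle F,P_j|\sigma_{j,p}^{-1}\rangle|$. Summing over $j$ and $p$, we find numbers $\varepsilon_{j,p}$ of modulus one such that
\begin{equation}\label{amp}
C\,|\langle F,P\rangle|\lesssim\Big\langle F,\sum_{j,p}\varepsilon_{j,p}\,P_j|\sigma_{j,p}^{-1}\Big\rangle.
\end{equation}

\subsection{The Cauchy--Schwarz inequality}
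To two pairs $(j,p)$ and $(j',p')$ we attach the matrix $\gamma=\sigma_{j',p'}^{-1}\sigma_{j,p}$. We call its lower left entry
\[
k=q(a'p-ap')
\]
the \emph{frequency}. Let $G(k)$ be the largest value of $|\langle P_j,P_{j'}|\gamma\rangle|$ among all choices with frequency $k$, and put $G(k)=0$ if there is no such choice.

\begin{lemma}\label{cs}
We have
\[
S^2\lesssim X\sum_{|k|\leq8q^2C}G(k)+H^3.
\]
\end{lemma}

\begin{proof}
All the regions \eqref{image} lie in $\{|x|\leq2,\ y\asymp1/X\}$. By \eqref{L2}, the integral of $|F|^2$ over this set is $\lesssim X$. Hence \eqref{amp} gives
\[
|\langle F,P\rangle|^2\lesssim\frac X{C^2}\sum_{j,p}\sum_{j',p'}|\langle P_j,P_{j'}|\gamma\rangle|.
\]
A term vanishes unless the two regions \eqref{image} meet, and then $|k|\leq8q^2C$.

Fix $j$, $p$ and $k$. As $p\nmid a$, the equation $a'p-ap'=k/q$ determines $p'$ modulo $p$. This leaves at most two choices for $(a',p')$. Next, $a'$ determines $d'$ modulo $qp'$, while $|d'|\lesssim C$ by \eqref{sigma}. So there are $\lesssim1$ choices for $d'$, and by \eqref{sigma} each allows $O(1)$ values of $j'$.

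There are $\lesssim C^2\tau$ pairs $(j,p)$. The claim now follows from Lemma \ref{ip}.
\end{proof}

We separate the frequencies according as $|k|>\Delta^B/\tau$ or not. Here $B$ is a large constant, independent of $\eta$, which is fixed in the next section.

\section{The large frequencies}
Throughout this section $\Delta^B/\tau<|k|\leq8q^2C$. We now write $\gamma=\left(\begin{smallmatrix}a&b\\k&d\end{smallmatrix}\right)$, and we assume that $\langle P_j,P_{j'}|\gamma\rangle\neq0$. Put
\[
\xi=\frac1{|k|\tau}<\Delta^{-B},\qquad x_0=-\frac dk,\qquad x_1=\frac ak,\qquad t=kx+d.
\]
Then $x=x_0+t/k$ and $\gamma x=x_1-1/(kt)$.

\subsection{Reduction to a bilinear form}
Suppose that $z$ lies in the support of $P_j$ and $\gamma z$ in that of $P_{j'}$. In the identity
\[
J(\sigma_{j,p},z)=J(\sigma_{j',p'},\gamma z)\,J(\gamma,z)
\]
the first two quantities have real part in $[q,7q]$ and imaginary part $O(C/X)$. Hence $t>0$. Comparing the heights of $z$ and $\gamma z$ by means of \eqref{supp}, we get $1/2\leq t\leq2$. In particular $x_0\approx x_1\approx\tau$ if $B$ is large.

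For $1/2\leq t\leq2$ and $1\leq Xy\leq2$ we have
\[
\gamma z=\gamma x+iyt^{-2}+O(C/X^2),\qquad J(\gamma,z)/|J(\gamma,z)|=1+O(C/X).
\]
Also $P_{j'}\lesssim L$, and its first partial derivatives are $\lesssim LX$. So replacing $(P_{j'}|\gamma)(z)$ by $P_{j'}(\gamma x+iyt^{-2})$ makes an error $\lesssim LC/X$. We have $P_j\lesssim L$, and the support of $P_j$ has area $O(X/C)$. Therefore, up to an error $\lesssim L^2$, the inner product $\langle P_j,P_{j'}|\gamma\rangle$ equals
\begin{equation}\label{gram}
\frac1{|k|}\int_{1/X}^{2/X}\sum_{h,h'}\alpha_h\overline{\alpha_{h'}}\int_{1/2}^2\mathcal A(t)e(\phi(t))\,dt\,\frac{dy}{y^2},
\end{equation}
where
\begin{align*}
\mathcal A(t)&=\psi_j(x)\,\psi_{j'}(\gamma x)\,A(h,x,y)\,\overline{A(h',\gamma x,yt^{-2})},\\
\phi(t)&=\Psi\Big(h,x_0+\frac tk\Big)-\Psi\Big(h',x_1-\frac1{kt}\Big).
\end{align*}
The amplitude vanishes near $t=1/2$ and $t=2$. It is supported in an interval of length $O(|k|/C)$, and it satisfies $\mathcal A^{(i)}\lesssim(C/|k|)^i$.

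Let $\mathcal H$ be the interval of real $h\in[L,2L]$ on which
\[
\frac1{2\Delta}\leq\frac{M(h/x_0)}X\leq1-\frac1{2\Delta}.
\]
Define $\mathcal H'$ in the same way with $x_1$ in place of $x_0$. By \eqref{supp}, only $h\in\mathcal H$ and $h'\in\mathcal H'$ contribute to \eqref{gram} when $B$ is large. On these intervals put
\[
u(h)=M(h/x_0)^{1/2},\qquad v(h')=M(h'/x_1)^{1/2}.
\]
Call a function on $[\Delta^{-2},\Delta^2]\times\mathcal H\times\mathcal H'$ \emph{tame} if it and all its derivatives under $\partial_t$, $L\partial_h$ and $L\partial_{h'}$ are $\lesssim1$, with exponents independent of $B$.

\begin{lemma}\label{phase}
If $B$ is large enough, then $|\phi''|\approx X/|k|$ on $[\Delta^{-2},\Delta^2]$, and $\phi'$ has exactly one zero $t_*$ there. Put $\Phi(h,h')=\phi(t_*)$. There are tame functions $E_1$ and $E_2$ such that
\begin{align*}
t_*&=\frac{v(h')}{u(h)}+\xi E_1,\\
\Phi(h,h')&=\Psi(h,x_0)-\Psi(h',x_1)+\frac{2u(h)v(h')}k+\frac{X\xi}kE_2.
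\end{align*}
\end{lemma}

\begin{proof}
We have $\partial_x\Psi=M(h/x)$. For $x\approx\tau$, all derivatives of this function under $\tau\partial_x$ and $L\partial_h$ are $\lesssim X$. Taylor's formula with integral remainder gives
\[
\phi(t)=\Psi(h,x_0)-\Psi(h',x_1)+\frac Xk\Big(\frac{u^2t+v^2/t}{X}+\xi E\Big)
\]
with $E$ tame. The function $(u^2t+v^2/t)/X$ is tame, and its second derivative in $t$ is $\gtrsim1$. Its only critical point is $v/u$, which lies in $[(2\Delta)^{-1/2},(2\Delta)^{1/2}]$, and its critical value is $2uv/X$.

For large $B$ the second derivative remains $\gtrsim1$ after we add $sE$, for any $0\leq s\leq\xi$. By the implicit function theorem, the critical point and the critical value are then smooth functions of $(s,h,h')$, and their derivatives in $s$ are tame. Integrate these derivatives from $0$ to $\xi$.
\end{proof}

Apply Lemma \ref{sp} to the $t$-integral in \eqref{gram}, with $Z=|k|/C$ and $Y=X|k|/C^2\geq X^{1/3}$. This gives
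\begin{equation}\label{toT}
\langle P_j,P_{j'}|\gamma\rangle\lesssim\Big(\frac X{|k|}\Big)^{1/2}\Big(\sup_y|\mathcal T|+L^2X^{-1/3}\Big),
\end{equation}
where
\[
\mathcal T=\sum_{h\in\mathcal H}\sum_{h'\in\mathcal H'}\alpha_h\overline{\alpha_{h'}}\,U(h,h')e(\Phi(h,h')),\qquad U(h,h')=\frac{\mathcal A(t_*)}{|k\phi''(t_*)/X|^{1/2}}.
\]
Here $\mathcal A$ is extended by zero outside $[1/2,2]$, and $\alpha_h=0$ unless $L\leq h<2L$. The second term in \eqref{toT} also absorbs the error in \eqref{gram}. Since $U\lesssim1$, we have the trivial bound $\mathcal T\lesssim L^2$.

\subsection{Cancellation in the bilinear form}
We need the case of the fourth derivative in Theorem 1 of Heath-Brown \cite{HB}.

\begin{lemma}\label{hb}
Let $\varphi$ be real and four times continuously differentiable on an interval of length at most $L$, where $L\geq1$. Suppose that $0<\Lambda\leq|\varphi^{(4)}|\leq2\Lambda$ there. Then the sum of $e(\varphi(n))$ over the integers of the interval is
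\[
\ll_\epsilon L^{1+\epsilon}\big(\Lambda^{1/12}+L^{-1/12}+L^{-1/6}\Lambda^{-1/24}\big).
\]
\end{lemma}

\begin{lemma}\label{bil}
Suppose that $4<\rho\leq5$ and that $B$ is large enough. Then $\mathcal T\lesssim L^2\,\mathfrak s(k)$, where
\[
\mathfrak s(k)=L^{-1/24}+\Big(\frac X{|k|}\Big)^{1/24}L^{-59/288}+\Big(\frac{|k|}X\Big)^{1/48}L^{11/576}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{nondeg}
|u^{(i)}|\approx|v^{(i)}|\approx X^{1/2}L^{-i}\qquad(1\leq i\leq4).
\end{equation}
The upper bounds are clear. In case (A), $u$ is a multiple of $h^{\rho/2}$, and $\rho/2$ is not an integer, which gives the lower bounds. In case (B),
\[
u(h)=X^{1/2}(1-\beta h^\rho)^{1/2}=X^{1/2}\Big(1-\sum_{n\geq1}c_n(\beta h^\rho)^n\Big),
\]
where every $c_n$ is positive and $1/(2\Delta)\leq\beta h^\rho<1$. After $i\leq4$ differentiations all terms of the series have the same sign, so the term $n=1$ gives the lower bound. The function $v$ is treated identically.

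We now fix $B$ so large that Lemma \ref{phase} and \eqref{nondeg} imply
\begin{equation}\label{mixed}
|\partial_h\partial_{h'}^4\Phi|\approx\frac X{|k|L^5},\qquad \partial_h\partial_{h'}^5\Phi\lesssim\frac X{|k|L^6},\qquad \partial_{h'}t_*\neq0
\end{equation}
on $\mathcal H\times\mathcal H'$. As $t_*$ is monotone in $h'$, the factors $\psi_j$ and $\psi_{j'}$ in $U$ have bounded variation in $h'$. The other factors of $U$ have derivative $\lesssim1/L$. So the total variation of $U$ in $h'$ is $\lesssim1$.

Put $D=\lceil L^{1/12}\rceil$. Cauchy--Schwarz in $h'$, followed by van der Corput's inequality in $h$, gives
\[
|\mathcal T|^2\lesssim\frac{L^4}D+\frac{L^2}D\sum_{1\leq\ell<D}\ \sum_{h,h+\ell\in\mathcal H}\Big|\sum_{h'\in\mathcal H'}U(h+\ell,h')\overline{U(h,h')}\,e(\varphi(h'))\Big|,
\]
where $\varphi(h')=\Phi(h+\ell,h')-\Phi(h,h')$. By \eqref{mixed},
\[
|\varphi^{(4)}|\approx\Lambda_\ell:=\frac{X\ell}{|k|L^5},\qquad \varphi^{(5)}\lesssim\frac{\Lambda_\ell}L.
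\]
Hence $\mathcal H'$ splits into $\lesssim1$ intervals, on each of which $|\varphi^{(4)}|$ varies by a factor of at most $2$. Partial summation and Lemma \ref{hb} now yield
\[
\frac{|\mathcal T|^2}{L^4}\lesssim\frac1D+\frac1D\sum_{1\leq\ell<D}\big(\Lambda_\ell^{1/12}+L^{-1/12}+L^{-1/6}\Lambda_\ell^{-1/24}\big)\ll L^{-1/12}+\Lambda_D^{1/12}+L^{-1/6}\Lambda_D^{-1/24}.
\]
Since $\Lambda_D\asymp X|k|^{-1}L^{-59/12}$, this is the stated bound.
\end{proof}

Combining \eqref{toT} with the trivial bound or with Lemma \ref{bil}, we obtain for the large frequencies
\begin{equation}\label{large}
G(k)\lesssim\Big(\frac X{|k|}\Big)^{1/2}L^2\times
\begin{cases}
1&\text{if }\rho>5,\\
\mathfrak s(k)&\text{if }59/12<\rho\leq5.
\end{cases}
\end{equation}

\section{The small frequencies}
\begin{lemma}\label{small}
We have
\[
\sum_{|k|\leq\Delta^B/\tau}G(k)\lesssim\frac{XH}C.
\]
\end{lemma}

\begin{proof}
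By Cauchy--Schwarz, $G(k)\leq\max_j\langle P_j,P_j\rangle$. Fix $y$ and expand $\int|P_j|^2dx$ as a sum over $h$ and $h'$. The terms with $h=h'$ contribute $\lesssim L/C$. For $h\neq h'$ and $x\approx\tau$ we have
\[
\big|\partial_x\big(\Psi(h,x)-\Psi(h',x)\big)\big|=\theta^\rho\,|h^\rho-h'^\rho|\,x^{-\rho}\approx\frac{X|h-h'|}L.
\]
This derivative is monotone in $x$, and the amplitude has total variation $\lesssim1$. By the first derivative test these terms contribute $\lesssim L^2/X\lesssim L/C$ in all.

Integrating over $y$ gives $\langle P_j,P_j\rangle\lesssim XL/C$. The number of frequencies under consideration is $\lesssim1/\tau=H/L$, and the lemma follows.
\end{proof}

\section{The choice of $C$}
We insert \eqref{large} and Lemma \ref{small} into Lemma \ref{cs}. All powers of $L$ that occur are positive, so we may replace $L$ by $H$. The term $H^3$ is smaller than $X^2H/C$.

If $\rho>5$, we get
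\[
\frac{S^2}{X^2}\lesssim\frac HC+\Big(\frac CH\Big)^{1/2}\Big(\frac{H^5}X\Big)^{1/2}.
\]
If $59/12<\rho\leq5$, we get
\begin{align*}
\frac{S^2}{X^2}&\lesssim\frac HC+\frac{C^{1/2}H^2}{X^{1/2}}\bigg(H^{-1/24}+\Big(\frac XC\Big)^{1/24}H^{-59/288}+\Big(\frac CX\Big)^{1/48}H^{11/576}\bigg)\\
&\leq\frac HC+\frac CH\bigg(\Big(\frac{H^{59/12}}X\Big)^{1/2}+\Big(\frac{H^{59/12}}X\Big)^{11/24}+\Big(\frac{H^{1463/300}}X\Big)^{25/48}\bigg).
\end{align*}
Recall that $X=H^\rho$, and note that $1463/300<59/12$. So in both ranges there is $\delta_1=\delta_1(c)>0$ such that
\[
\frac{S^2}{X^2}\lesssim\frac HC+\frac CH\,X^{-2\delta_1}.
\]
We may assume that $\delta_1\leq1/12$. Then $C=HX^{\delta_1}$ satisfies $H\leq C\leq X^{1/3}$, and with this choice
\[
S\lesssim X^{1-\delta_1/2}.
\]
This is \eqref{goal}. Theorems \ref{t1} and \ref{t2} now follow from Lemma \ref{red}. \qed

\end{document}
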